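\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{center}
\Large
The Width and Shape of the Explosive Transition\\ in Weighted Social Networks
\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Achlioptas, D'Souza and Spencer \cite{ADS} measured the abruptness of percolation by the number $\Delta$ of edges that take the largest cluster from size $n^{1/2}$ to size $n/2$. Their processes were later shown to be continuous \cite{RW}, but Friedman and Nishimura \cite{FN} gave simple models which really do explode. In one of these, a person is chosen for a new connection with probability proportional to the size of their cluster raised to the power $-p$. For $p=1$, where the law of the partition is explicit, they proved that the largest cluster is still below $n^{3/4}$ when $n^{1/2}$ merges remain. Their simulations suggested a step transition for all $p>1/2$.

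The same family was studied by simulation and rate equations in \cite{CKK,MC}, and \cite{CKK} describes the case $p=1/2$ only as marginal. The law of large numbers for coagulation \cite{Nor} shows that for $p\ge1/2$ there is no giant cluster while order $n$ clusters remain. However, it does not reach the last $o(n)$ merges, which contain the whole explosion. To our knowledge these have been analyzed rigorously only for $p=1$.

In this paper we analyze them for every $p\ge1/2$. For $p>1/2$ we find the order of the largest cluster at every step in the second half of the process. For $p=1/2$ we find the exact time at which the giant appears and the exact curve along which it grows. This gives the order of $\Delta$ in all cases. It also shows that $p=1/2$ is explosive even though no single edge has a macroscopic effect.

\section{The Model and Its Transitions}

Start with $n$ isolated nodes and put $\omega=1-p$. In each step two distinct clusters, of sizes $x$ and $x'$, merge with probability proportional to $(xx')^\omega$. (Section~5 shows that also counting edges inside clusters does not affect the transition or the order of its width.) We run the process in continuous time by letting each pair merge at rate $(xx')^\omega/n$. This is a Marcus--Lushnikov process \cite{Ald}, and for $p=0$ it has the usual Erd\H os--R\'enyi clock.

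Let $L(t)$ be the largest cluster size and $N(t)$ the number of clusters. Let $T_m$ be the first time with $m$ clusters and let $L_m=L(T_m)$. We write $X\asymp a$ if for every $\eps>0$ there is $C=C(p,\eps)$ such that $\PP(a/C\le X\le Ca)\ge1-\eps$ for all large $n$.

Our first result covers the interior of the range.

\begin{theorem}
Let $p>1/2$, $\kappa=\min\{1,2p-1\}$ and $s=\min\{n,(n/m)^{1/\kappa}\}$. Then, uniformly in $1\le m\le n/2$,
\[ L_m\asymp s\log(2n/s). \]
\end{theorem}

Our second result covers the boundary.

\begin{theorem}
Let $p=1/2$. For every $\tau>0$, in probability,
\[
\frac{\log L(\tau\log^2n)}{\log n}\to\min\{1,\sqrt{8\pi\tau}\},\qquad
\frac{L(\tau\log^2n)}{n}\to\Big(1-\frac1{8\pi\tau}\Big)_+ .
\]
\end{theorem}

Our final result returns to counting edges.

\begin{theorem}
For every $p\ge1/2$ the limiting transition diagram is a step function at one edge per node, and
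\[
\Delta\asymp\begin{cases}
n^{1/2}\log n,&p\ge1,\\
n^{3/2-p}(\log n)^{2p-1},&1/2<p<1,\\
n/\log^2n,&p=1/2.
\end{cases}
\]
The largest increase of $L$ caused by one edge is $\asymp n$ if $p>1/2$, and is $o(n)$ in probability if $p=1/2$.
\end{theorem}

In the proofs $x_i$ are the current cluster sizes, $w_i=x_i^\omega$ and $W=\sum w_i$. The generator is $\G$, and the \emph{drift} of a quantity includes any explicit time derivative. Positive constants $c,C$ may change from line to line, and $n$ is large.

\section{Proving the Growth Law}

We prove Theorem~1. Note first that for $\omega\ge0$ the merge rate with $k$ clusters is at least $\binom k2/n$, so
\begin{equation}\label{ET}
\E T_m\le 2n/m\qquad(\omega\ge0).
\end{equation}

\paragraph*{The upper bound.}
Let $\omega\le0$, suppose there are $k$ clusters, and let $x,x'$ be the next sizes to merge. For nondecreasing $g\ge0$,
\begin{equation}\label{cheb}
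\E[g(x)g(x')]\le\frac{(\sum_i g(x_i))^2}{k(k-1)}.
\end{equation}
Indeed, the first cluster is chosen with weight $w_i(W-w_i)$, and the second from the rest with weight $w_j$. Both weights are nonincreasing in the size, so we can apply Chebyshev's sum inequality twice.

Take $g(x)=e^{\theta x}-1$ with $e^\theta-1=\eps m/n$. The sum $Z=\sum g(x_i)$ starts at $\eps m$ and grows by $g(x)g(x')$ in each merge. By \eqref{cheb}, the expected decrease of $1/Z$ up to $T_m$ is at most $\sum_{k>m}1/(k(k-1))=1/m$. Thus $Z(T_m)\le2\eps m$ with probability at least $1-2\eps$. Then $L_m\le\theta^{-1}\log(1+2\eps m)\le C_\eps(n/m)\log(2m)$, as required.

Now let $0<\omega<1/2$, so that $\kappa=1-2\omega$. We may assume $s<n$. For a large constant $K$ put $T=Kn/m$, $\theta=(KT)^{-1/\kappa}e^{-t/T}$, $y_i=\theta x_i$ and
\[
F=\frac1{n\theta}\sum(e^{y_i}-1),\qquad F_1=\frac1{n\theta}\sum y_i(e^{y_i}-1).
\]
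Since $ye^y-e^y+1\ge y(e^y-1)/2$, the explicit time derivative of $F$ is at most $-F_1/(2T)$. By Cauchy--Schwarz and $y^{2\omega}\le1+y$,
\[
\G F\le\frac{\theta^\kappa}2\Big(\frac1{n\theta}\sum y_i^\omega(e^{y_i}-1)\Big)^2\le\frac{F(F+F_1)}{2KT}.
\]
So the drift of $F$ is at most $F/(2T)$ while $F\le K$. As $F(0)\le2$, optional stopping gives $\PP(F(T)>K)\le4/K$, and \eqref{ET} gives $\PP(T_m>T)\le2/K$. Outside these events $L_m\le\theta(T)^{-1}\log(1+Kn\theta(T))\le C_Ks\log(2n/s)$.

\paragraph*{The time available.}
For the lower bound we first show that the clusters are not used up too quickly.

\begin{lemma}\label{clock}
If $0<\omega\le1/2$, then
\begin{equation}\label{Nlow}
\PP(N(t)\le m)\le C(1+t)(m+n^\omega)/n.
\end{equation}
If $\omega<1/2$, then for every $\eps>0$ there is $c>0$ with $\PP(T_m\le cs^{1-2\omega})\le\eps$ for all $m\le n/2$.
\end{lemma}

\noindent\emph{Proof.}
For \eqref{Nlow} put $\beta=2^{\omega/2}$, choose an integer $K$ with $K^\omega\ge4\beta$, and let $\gamma(x)=(2/(1-1/\beta))^{(K-x)_+}$. For $x,x'\ge2$,
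\[
\gamma(x+x')+\tfrac12\le(1-\beta x^{-\omega})\gamma(x)+(1-\beta x'^{-\omega})\gamma(x').
\]
Indeed, if $x<K$ the first term on the right is at least $2\gamma(x+1)$, and if $x,x'\ge K$ both terms are at least $3/4$. When $x$ or $x'$ is $1$, the inequality holds after adding a constant on the right.

Let $\Gamma=n^\omega+\sum\gamma(x_i)$, and let $S\le\Gamma$ be $n^\omega$ plus the number of isolated nodes. Sum the inequality over pairs, using $\sum w_i^2\le n^\omega W$ for the missing diagonal. This gives the first of
\[
\G\Gamma\le\frac Wn\Big(-\beta\Gamma-\frac W4+CS\Big),\qquad \G S\ge-\frac WnS,
\]
and the second holds because each isolated node merges at rate at most $W/n$. Both quantities have bounded jumps, at rates at most $W^2/n$ and $SW/n$ respectively, and both are at least $n^\omega$. So for $Y=\Gamma^a/S^{a+1}$ with $a=3/(\beta-1)$, Taylor's formula gives
\[
\frac{\G Y}Y\le\frac Wn\Big(-2-\frac{aW}{4\Gamma}+\frac{CS}\Gamma+\frac{CW}{\Gamma^2}+\frac CS\Big)
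\le\frac Wn\Big(-1-\frac{aW}{8\Gamma}+\frac{CS}\Gamma\Big).
\]
This is positive only when $\Gamma,W\le CS$, and then $\G Y\le C/n$. Hence $\E[1/S(t)]\le\E Y(t)\le C(1+t)/n$, and Markov's inequality gives \eqref{Nlow}.

We turn to the second claim. The total merge rate is at most $n/2$, so $\PP(T_m\le t)\le t$, which settles bounded $n/m$. For $\omega>0$ and large $n/m$ the claim follows from \eqref{Nlow} if $m\ge n^{2\omega}$, and then for smaller $m$ by monotonicity.

For $\omega\le0$ let $k=\lceil24m/\eps\rceil$, which we may assume is at most $n$. Call a cluster \emph{large} if its size is at least $y=n/(2k)$. By \eqref{cheb}, $\E\sum x_i^2\le3n^2/k$ at time $T_k$, when the large clusters hold at least $n/2$ nodes. By the Markov and Cauchy--Schwarz inequalities, with probability at least $1-\eps$ there are then at least $\eps k/12\ge2m$ of them. Their number falls only when two of them merge, so
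\begin{equation}\label{large}
\PP(\text{at least $m$ merges of two large clusters occur by time }T_m)\ge1-\eps.
\end{equation}
There are never more than $2k$ large clusters, so these merges have total rate at most $2k^2y^{2\omega}/n\le C_\eps ms^{2\omega-1}$. Thus $\PP(T_m\le t)\le\eps+C_\eps ts^{2\omega-1}$. \hfill$\Box$

\paragraph*{The lower bound.}
Let $\sigma(x,\mu)$ be the first time at which clusters of size at least $x$ hold at least $\mu n$ nodes. If $(\mu-\mu')n\ge4x$ and $\mu'n\ge x$, then
\begin{equation}\label{double}
\E\big(\sigma(2x,\mu')-\sigma(x,\mu)\big)_+\le\frac{C\mu'x^{1-2\omega}}{(\mu-\mu')^2}.
\end{equation}
To see this, note that between these times at least $r=(\mu-\mu')n/(2x)\ge2$ clusters have size in $[x,2x)$. They merge with each other at rate at least $cr^2x^{2\omega}/n$, and $\lceil\mu'n/(2x)\rceil$ such merges suffice.

Fix $0<\eta\le1/12$ and let $y=2^J$ be the largest power of two not exceeding $\max\{1,\eta s\}$. First apply \eqref{double} along the sizes $2^j$ and fractions $1-1/(2(J-j+1))$, for $0\le j\le J$. Its conditions hold because $n\ge12y$. Summing gives
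\begin{equation}\label{phase}
\E\sigma(y,1/2)\le C(\eta s)^{1-2\omega}.
\end{equation}
Next apply it along the sizes $2^iy$ and the fractions
\[ \nu_0=1/2,\qquad \nu_{i+1}=\eta\,2^{-(2-2\omega)i}\nu_i^2. \]
Step $i$ has mean duration at most $C\eta2^{-i}y^{1-2\omega}$. Since $\nu_i\ge\exp(-C_\eta2^i)$, the conditions hold while $2^i\le c_\eta\log(n/y)$. As $\eta s/2\le y\le s$, it follows that $L$ reaches $c_\eta s\log(2n/s)$ in mean time at most $C(\eta+\eta^{1-2\omega})s^{1-2\omega}$. By Lemma~\ref{clock}, for small $\eta$ this happens before $T_m$ with probability as close to $1$ as we wish. This proves Theorem~1.

\section{Proving the Law at the Boundary}

Now let $\omega=1/2$ and $\ell=\log n$. In this section time is $\tau=t/\ell^2$, and $\G$ is the generator in that time. The idea is that on a logarithmic size scale the nodes move approximately according to the Burgers equation $u_\tau+(2\pi u^2)_\xi=0$. For the deterministic coagulation equation this picture is derived formally in \cite{HNV}, where it is also found to fail for some kernels because of oscillations. We must exclude oscillations, and do so in the finite system for sizes almost as large as $n$.

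\paragraph*{An approximate equation.}
The function
\[ h(y)=\frac{e^{y/2}(1-\exp(-e^{-y}))}{2\sqrt\pi} \]
is a probability density with $h(y)\le e^{-|y|/2}$ and $|h'|\le h/2$. Put
\[
u(\xi)=\frac\ell n\sum_ix_i\,h(\ell\xi-\log x_i),\qquad U(\xi)=\int_{-\infty}^\xi u .
\]
Thus $U$ is the distribution function of $(\log x+Z)/\ell$, where $x$ is the cluster size of a uniform node and $Z$ is independent with density $h$. In particular $U(\xi)$ is nonincreasing in time. We have
\begin{equation}\label{elem}
u\le\ell\min\{1,n^{\xi/2}\},\qquad|u'|\le\ell u/2,\qquad u\le\ell(1-U),
\end{equation}
where the third bound follows from the second. At time zero, $u\le\ell n^{-|\xi|/2}$.

Let $\delta_yF(\xi)=F(\xi)-F(\xi-y/\ell)$ and define
\[
AF=\ell\int k(y)\,\delta_yF\,dy,\qquad JF(\xi)=\int j(y)F(\xi-y/\ell)\,dy,
\]
where for $y>0$
\begin{align*}
k(y)&=\tfrac12e^{y/2}\big((1-e^{-y})^{-3/2}-1\big),& k(-y)&=-\tfrac12e^{-y/2},\\
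j(y)&=e^{y/2}-(e^y-1)^{1/2}+(e^y-1)^{-1/2},& j(-y)&=e^{-y/2}.
\end{align*}
Since $j'=-k$ away from $0$ and $j(\pm\infty)=0$, we have $AF=(JF)'$. The binomial series for $k$ and direct integration of $j$ give
\begin{equation}\label{kern}
|k(-|y|)|\le\tfrac23k(|y|),\qquad 0\le j(y)\le2k(|y|),\qquad\int j=2\pi .
\end{equation}
Call a quantity \emph{negligible} if it is $O(\ell^{-K})$ for every $K$, uniformly over all states.

\begin{lemma}\label{ito}
Fix $b<1$. Suppose the first and second derivatives of $\Theta$ on $[0,1]\times[0,\ell]$ are bounded by a power of $\ell$. Then, uniformly in $\xi\le b$ and up to a negligible error,
\[ \G\,\Theta(U(\xi),u(\xi))=-\Theta_U\,J(u^2)-\Theta_u\,A(u^2). \]
The martingale part of $U(\xi)$ has negligible variance on bounded time intervals.
\end{lemma}

\noindent\emph{Proof.}
Let $q=n^{-\xi}$, $e_q(x)=1-e^{-qx}$, $f(x)=\sqrt x\,e_q(x)$ and $\psi(q)=n^{-1}\sum f(x_i)$. Then $u(\xi)=\ell\psi(q)/(2\sqrt{\pi q})$. We use the identities
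\begin{gather*}
f(x)=\frac1{2\sqrt\pi}\int_0^\infty\big(e_q(x)+e_a(x)-e_{q+a}(x)\big)a^{-3/2}\,da,\\
e_q(x+x')-e_q(x)-e_q(x')=-e_q(x)e_q(x').
\end{gather*}
Write $\G u$ as half a sum over ordered pairs of clusters, and for the moment include the diagonal. The result is
\begin{align*}
&-\frac{\ell^3}{8\pi\sqrt q}\int_0^\infty\big(\psi(q)^2+\psi(a)^2-\psi(q+a)^2\big)a^{-3/2}\,da\\
&\qquad=-\frac\ell2\int_0^\infty\big((1+r)\,\delta_{\log(1+r)}(u^2)-r\,\delta_{\log r}(u^2)\big)r^{-3/2}\,dr=-A(u^2).
\end{align*}
For the last step, cut the integral at $r_0$, substitute $y=\log(1+r)$ and $y=\log r$ in the two terms, and let $r_0\to\infty$. The unmatched range contributes $O(r_0^{-1/2})$.

Since $0\le f\le\sqrt x$ and $0\le f'\le x^{-1/2}$, we have $|f(x+x')-f(x)-f(x')|\le2(xx')^{1/4}$. So the diagonal contributes at most $\ell^3n^{(\xi-1)/2}$, and the sum of rate times squared jump of $u(\xi)$ is at most $\ell^4n^{\xi-1}$. Integrating in $\xi$, with Minkowski's inequality for the jumps, gives the same bounds for $U$. Taylor's formula completes the proof. \hfill$\Box$

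\medskip
From now on we omit negligible terms. Since $k$ and $j$ decay exponentially, we may restrict the $y$-integrals to $|y|\le R=\log^2\ell$. Put
\[
D=\int_{|y|\le R}k(|y|)\big(\delta_y(u^2)\big)^2dy,\qquad \osc\rho=\sup_{|y|\le R}|\delta_y\rho| .
\]
By \eqref{elem}, \eqref{kern} and Cauchy--Schwarz,
\begin{equation}\label{JD}
D\le C\ell^4,\qquad|J(u^2)-2\pi u^2|\le C\sqrt D .
\end{equation}

\paragraph*{A dissipation inequality.}
Let $\zeta$ be a Lipschitz cutoff with values in $[0,1]$ and support in $[-3,b]$, where $b<1$. Let $\chi\ge0$ be smooth and nonincreasing. (All derivatives used are bounded by powers of $\ell$.) Put $\rho=\zeta\,\chi(U)$ and $H=\int\rho u^3\,d\xi$. We claim that, with an absolute constant $C_0$,
\begin{equation}\label{star}
\begin{split}
\G H\le{}&-\int\zeta|\chi'(U)|\big(\pi u^5-C_0u^3\sqrt D\big)+\frac32\int\zeta'\chi(U)J(u^4)\\
&-\frac\ell4\int(\rho-3\osc\rho)D .
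\end{split}
\end{equation}
Indeed, let $F=u^2$. Lemma~\ref{ito}, the identity $2F\delta_yF=(\delta_yF)^2+\delta_y(F^2)$ and integration by parts give
\[
\G H=\int\zeta\chi'(U)\big(\tfrac32uJ(F^2)-u^3JF\big)+\tfrac32\int\zeta'\chi(U)J(F^2)-\tfrac32Q,
\]
where $Q=\ell\iint k(y)\rho\,(\delta_yF)^2\,dy\,d\xi$. Since $j\ge0$, we have $J(F^2)\ge2F\,JF-2\pi F^2$. So the bracket is at least $\pi u^5+2u^3(JF-2\pi F)$, and \eqref{JD} gives the first term of \eqref{star}. The substitution $(\xi,y)\mapsto(\xi-y/\ell,-y)$ preserves $(\delta_yF)^2$, so by \eqref{kern}
\[
Q=\frac\ell2\iint\big(k(y)\rho(\xi)+k(-y)\rho(\xi-y/\ell)\big)(\delta_yF)^2\ge\frac\ell2\int\Big(\frac\rho3-\osc\rho\Big)D .
\]
This proves \eqref{star}. Our first use of it ignores constants.

\begin{lemma}\label{rough}
There is an absolute constant $\theta\in(0,1/10]$ with the following property. Fix $b<1$, and let $\ell^{-2}\le\mu\le1$ and $\ell^{-1/4}\le d\le1$. Let $\eta$ be $(1/d)$-Lipschitz, with values in $[0,1]$ and support in $[a,b]\subset[-3,b]$. Take $\zeta=\eta^{40}$ and $\chi(v)=1+\theta(1-v)/\mu$. Then in every state with $1-U(a)\le\mu$,
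\[ \G H\le-\frac\theta\mu\int\zeta u^5-\frac\ell{16}\int\zeta D+C\mu^4d^{-5}. \]
\end{lemma}

\noindent\emph{Proof.}
We have $\osc\eta=o(\ell^{-1/2})$. Considering $\eta\ge\ell^{-1/2}$ and $\eta<\ell^{-1/2}$ separately, we get $\osc(\eta^r)\le o(1)\eta^r+O(\ell^{-r/2})$ for $r=39,40$. Also $\zeta\le\rho\le(1+\theta)\zeta$, so $\osc\rho\le\theta\zeta+2\osc\zeta$. Hence the third term of \eqref{star} is at most $-\frac\ell8\int\zeta D+O(\ell^{-15})$. By Young's inequality the second is at most
\[ \frac Cd\int\eta^{39}u^4+O(\ell^{-15})\le\frac\theta\mu\int\zeta u^5+C\mu^4d^{-5}. \]
In the first, $|\chi'|=\theta/\mu$, and $u\le\ell\mu$ on $[a,b]$ by \eqref{elem}. Thus
\[ \frac{C_0\theta}\mu u^3\sqrt D\le\frac\ell{16}D+\frac{4C_0^2\theta^2}\mu u^5 . \]
Choose $\theta$ with $4C_0^2\theta\le1$ and add the three bounds. \hfill$\Box$

\medskip
Fix $b<1$ and $0<\tau_0<\tau_1$. Apply the lemma on $[-3,(1+b)/2]$, with $\mu=1$ and with $\eta=1$ on $[-2,b]$. Since $\int u=1$, Cauchy--Schwarz gives $H^2\le4\int\zeta u^5$. So $(\E H)'\le-c(\E H)^2+C$, whence $\E H(\tau)\le C/\tau$ for $\tau\le\tau_1$. Cauchy--Schwarz and integration in time now give
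\begin{equation}\label{apr}
\E\Big(\int_{-2}^bu^2\Big)^2\le\E\int_{-2}^bu^3\le\frac C\tau,\qquad
\E\int_{\tau_0}^{\tau_1}\!\!\int_{-2}^b(u^5+\ell D)\le\frac C{\tau_0}.
\end{equation}
If $u>\ell^{1/2}$ somewhere in $[-2,b]$, then $H\ge c\ell^{1/2}$ by \eqref{elem}. Since $H+C(\tau_1-\tau)$ is a nonnegative supermartingale,
\begin{equation}\label{sup}
\PP\big(u\le\ell^{1/2}\text{ on }[-2,b]\times[\tau_0,\tau_1]\big)\to1 .
\end{equation}

\paragraph*{The typical node.}
We can now find the sharp constant.

\begin{lemma}\label{bulk}
For $0<\xi<1$ and $\tau_1>0$, in probability,
\[ U(\xi,\tau_1)\to U_*(\xi):=\min\{1,\xi^2/(8\pi\tau_1)\}. \]
The fraction of nodes in clusters of size at most $n^\xi$ has the same limit.
\end{lemma}

\noindent\emph{Proof.}
The second statement follows from the first, since $Z/\ell\to0$. Fix $0<b<b'<1$; we use \eqref{apr} and \eqref{sup} on $[-2,b']$.

\emph{Step 1: an upper bound.} Let $0<\xi_0<b$ and let $\delta>0$ be small. Take a smooth probability density $\varphi$ supported in $[-2\delta,-\delta]$ and put $\lambda=(\xi_0+2\delta)/\tau_1$. The process $\int\varphi(\xi-\lambda\tau)U\,d\xi$ starts at $o(1)$ and is at least $U(\xi_0,\tau_1)$ at time $\tau_1$. Its drift is $\int\varphi\,(\lambda u-J(u^2))$. Moving $J$ onto $\varphi$, we see that this is at most
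\[
\int\varphi\,(\lambda u-2\pi u^2)+\frac C\ell\int_{-2}^{b'}u^2\le\frac{\lambda^2}{8\pi}+\frac C\ell\int_{-2}^{b'}u^2 .
\]
The time integral of the last term tends to zero by \eqref{apr}, and so does the martingale part by Lemma~\ref{ito}. Letting $\delta\to0$ shows that $(U(\xi_0,\tau_1)-U_*(\xi_0))_+\to0$ in probability.

\emph{Step 2: a sharp cubic bound.} Fix a smooth cutoff $\zeta$ supported in $(-2,b')$, equal to $1$ on $[-1,b]$ and nonincreasing on $[-1,\infty)$. Let $0<\tau_0<\tau_2\le\tau_1$, and let $\sigma$ be the first time from $\tau_0$ on at which $u>\ell^{1/2}$ somewhere in $[-2,b']$. For $v\in[0,1]$ put $\lambda=(v+\delta)/(\tau_2-\tau_0)$. Take $\chi_0$ smooth and nonincreasing, equal to $1$ on $(-\infty,-\delta]$ and to $0$ on $[0,\infty)$. We apply \eqref{star} with $\chi(U)=\chi_0(U-\lambda(\tau-\tau_0))$, so that $H(\tau_0)=0$.

The positive part of the second term of \eqref{star} comes from $\xi\le-1$ and is negligible. Before $\sigma$ we have $u^3\sqrt D\le\ell^{-1/4}(u^5+\ell D)$ on $[-2,b']$, and $\osc\rho\le CR\ell^{-1/2}$. So the drift of $H$ is at most
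\[ \int\zeta|\chi'(U)|\,u\,(\lambda u^2-\pi u^4)+o(1)\int_{-2}^{b'}(u^5+\ell D). \]
The first integral is at most $\lambda^2/(4\pi)$, because $\int|\chi'(U)|u\,d\xi\le1$. Integrate up to $\min\{\tau_2,\sigma\}$, use \eqref{apr}, and let $\delta\to0$. At time $\tau_2$ this gives
\begin{equation}\label{cubic}
\limsup_n\E\Big[1_{\sigma>\tau_2}\int\zeta\,1_{U\le v}\,u^3\Big]\le\frac{v^2}{4\pi(\tau_2-\tau_0)}.
\end{equation}

\emph{Step 3: the flux.} Let $B(v)=(U_*(b)-v)_+^3$, $g=-B'$ and $\alpha(v)^2=(v+\delta)/(2\pi(\tau_2-\tau_0))$ with $\alpha>0$. We use $2u^2\le\alpha(U)u+u^3/\alpha(U)$. Clearly $\int\zeta\,(g\alpha)(U)\,u\le\int_0^1g\alpha$. The function $g/\alpha$ is nonincreasing, so it is a positive mixture of indicators $1_{[0,v]}$. Hence by \eqref{cubic}, with \eqref{apr} providing domination,
\[
\limsup_n\E\Big[1_{\sigma>\tau_2}\int\zeta\,\frac g\alpha(U)\,u^3\Big]\le\int_0^1\frac{g(v)}{\alpha(v)}\frac{v\,dv}{2\pi(\tau_2-\tau_0)}\le\int_0^1g\alpha .
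\]
By \eqref{apr} and \eqref{sup}, the event $\sigma\le\tau_2$ contributes $o(1)$ to $\E\int\zeta u^2$. Letting $\delta,\tau_0\to0$, we find that at every time $\tau\in(0,\tau_1]$,
\[ \limsup_n\E\int\zeta g(U)u^2\le\int_0^1g(v)\sqrt{\frac v{2\pi\tau}}\,dv . \]

\emph{Step 4: a lower bound.} The drift of $\int\zeta B(U)$ is $\int\zeta g(U)J(u^2)$. By \eqref{apr} its mean is at most $C\tau^{-1/2}$, which is integrable. By \eqref{JD} and \eqref{apr}, replacing $J(u^2)$ by $2\pi u^2$ on $[\tau_0,\tau_1]$ costs $o(1)$. Also $U(\xi)\to0$ at all times if $\xi<0$, and $U(\xi,0)\to1$ if $\xi>0$. Integrating Step~3 in time therefore gives
\[
\limsup_n\E\int_0^bB(U(\xi,\tau_1))\,d\xi\le\int_0^1g(v)\sqrt{8\pi\tau_1v}\,dv=\int_0^bB(U_*(\xi))\,d\xi .
\]
By Step~1 the negative part of $B(U)-B(U_*)$ tends to zero, so $\E\int_0^b|B(U)-B(U_*)|\to0$. Now $B$ is strictly decreasing on $[0,U_*(b)]$, $U$ is monotone and $U_*$ is continuous. Thus $U(\xi,\tau_1)\to U_*(\xi)$ in probability for every $0<\xi<b$. \hfill$\Box$

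\medskip
Lemma~\ref{bulk} gives the lower bound on $\log L/\ell$ and the upper bound on $L/n$ in Theorem~2. It remains to show that the large clusters join into one, and that no cluster runs ahead of the rest.

\paragraph*{The giant cluster.}
Let $y=n^{1-\eps}$ and $\Pi=n^{-1}\sum x_i\log_+(x_i/y)$, which is nondecreasing and at most $\eps\ell$. Let $x_1\ge\dots\ge x_r$ be the sizes that are at least $y$, so $r\le n^\eps$. Merging $x_i$ with one of $x_1,\dots,x_{i-1}$ raises $\Pi$ by at least $(x_i/n)\log2$. So whenever $x_2+\dots+x_r\ge\delta n$, Cauchy--Schwarz gives
\[ \G\Pi\ge\frac{\ell^2\log2}{n^2}\sum_{i=2}^r(i-1)x_i^2\ge\frac{\ell^2\delta^2\log2}{1+\eps\ell}. \]
The mean total time spent in such states is thus at most $C\eps^2/\delta^2$. With probability at least $1-C\eps^2/\delta^3$ they do not fill $[\tau-\delta,\tau]$. In that case Lemma~\ref{bulk} at time $\tau-\delta$ gives
\[ \frac{L(\tau\ell^2)}n\ge1-\frac1{8\pi(\tau-\delta)}-\delta-o(1) \]
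in probability. Letting $\eps\to0$ and then $\delta\to0$ proves the second limit in Theorem~2.

\paragraph*{Before the giant.}
Let $\sqrt{8\pi\tau_1}<a_0<a'<1$. We first show that
\begin{equation}\label{tail}
\PP\big(1-U(a',\tau_1)\le\ell^{-2}\big)\to1 .
\end{equation}
Put $d_i=2^{-i}(a'-a_0)/6$, $a_{i+1}=a_i+3d_i$ and $\mu_i=\eps2^{-10i}$, so that $a_i\uparrow a'$. Let $\sigma_i$ be the first time at which $1-U(a_i)>\mu_i$. By Lemma~\ref{bulk}, $\PP(\sigma_0>\tau_1)\to1$.

As long as $\mu_i\ge\ell^{-2}$ we have $d_i\ge\ell^{-1/4}$. We may then apply Lemma~\ref{rough} on $[a_i,a_{i+1}]$, with $\eta=1$ on the middle third $I_i$. Since $H(0)$ is negligible, that lemma and H\"older's inequality give in turn
\[
\E\int_0^{\tau_1\wedge\sigma_i}\!\!\int_{I_i}u^5\le C\mu_i^5d_i^{-5},\qquad
\E\int_0^{\tau_1\wedge\sigma_i}\!\!\int_{I_i}u^2\le C\mu_i^2d_i^{-2}.
\]
The average of $1-U$ over the central half of $I_i$ is initially negligible, has drift at most $Cd_i^{-1}\int_{I_i}u^2$, and is at least $1-U(a_{i+1})$. By Markov's inequality,
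\[ \PP(\sigma_{i+1}\le\tau_1<\sigma_i)\le C\mu_i^2d_i^{-3}/\mu_{i+1}\le C\eps2^{-7i}. \]
Summing over these $i$ and letting $\eps\to0$ proves \eqref{tail}.

Let $y=n^{a'}$. Since $\PP(Z>0)>0$, \eqref{tail} shows that with probability tending to $1$, clusters of size at least $y$ hold at most a fraction $\mu=C\ell^{-2}$ of the nodes up to time $\tau_1$. Stop the process when this fails. Let $M_\gamma=n^{-1}\sum x_i^\gamma$, fix an integer $r\ge2$, and define $Y$ by
\[ \mu Y^{r-1}=M_r+\mu(y/\mu^2)^{r-1}. \]
For $1/2\le\gamma\le r-1$, H\"older's inequality gives $M_{1+\gamma}\le y^\gamma+\mu Y^\gamma\le2\mu Y^\gamma$. Therefore
\[ \G M_r\le C\ell^2M_{r-1/2}M_{3/2}\le C\ell^2\mu^2Y^{r-1}\le C\mu Y^{r-1}. \]
By Gronwall's inequality the stopped $M_r$ has mean at most $C(y/\mu^2)^{r-1}$ at time $\tau_1$. Since $L^r\le nM_r$, we get $\PP(L(\tau_1\ell^2)\le n^{a'+1/r})\to1$. As $a'$ and $r$ are arbitrary, Theorem~2 follows.

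\section{Proving the Width of the Transition}

We now deduce Theorem~3. For fixed $\eps>0$ we have $L_{\lfloor\eps n\rfloor}=o(n)$ in probability, by Theorem~1 or by Theorem~2 and \eqref{ET}. Since $L_1=n$, the diagram is a step function.

\paragraph*{The width.}
For $p>1/2$ let $m_0=n(n^{-1/2}\log n)^\kappa$, and ignore rounding. By Theorem~1, for a large constant $K$, with probability close to $1$,
\[ L_{Km_0}<n^{1/2}\le L_{2m_0/K}\le L_{m_0/K}\le n/2 . \]
Thus $\Delta\asymp m_0$, as claimed.

For $p=1/2$, Theorem~2 shows that the window opens at $\tau=1/(32\pi)+o(1)$ and closes at $\tau=1/(4\pi)+o(1)$. By \eqref{ET} and \eqref{Nlow}, $N\asymp n/\ell^2$ throughout it, which bounds $\Delta$ from above. For the lower bound, merges occur at rate at least $\binom N2/n\ge cn/\ell^4$ for a time of order $\ell^2$.

\paragraph*{The largest jump.}
For $p=1/2$, the functions $L(\tau\ell^2)/n$ are monotone and their limit increases continuously from $0$ to $1$. So the convergence is uniform, and the largest jump of $L$ is $o(n)$. For $p\ge1$, Theorem~1 gives $L_m\le n/2$ with probability close to $1$ for a large constant $m$. One of the remaining merges then adds at least $n/(2m)$.

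For $1/2<p<1$, \eqref{phase} shows that $L$ reaches $n/24$ in mean time at most $Cn^{1-2\omega}$. A merge that raises $L$ to a value above $n/48$ involves one of the at most $96$ clusters larger than $n/96$, and raises $L$ by at most the size of the other partner. Partners of size at most $\eta n$ thus contribute at rate at most $C\eta^\omega n^{2\omega}$, and at most $C\eta^\omega n$ in mean over this time. So with probability at least $1-C\eta^\omega$, merges of two clusters larger than $\eta n$ contribute at least $n/96$. There are at most $1/\eta$ such merges, so one of them adds at least $\eta n/96$.

\paragraph*{Edges inside clusters.}
Suppose instead that the two ends of each edge are drawn independently. With $m\ge2$ clusters, the mean number of internal edges before the next merge is
\[ \frac{\sum_iw_i^2}{\sum_iw_i(W-w_i)}\le\max_i\frac{w_i}{W-w_i}. \]
For $\omega\ge0$ this is at most $n^\omega/(m-1)$, which sums to $O(n^\omega\ell)$.

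For $\omega<0$ use \eqref{large} with $\eps=\ell^{-2}$, for each power of two $m\ge\ell^2$ with $k\le n$. Let $V$ count the merges of two large clusters, and let $X$ be the number of clusters of size at most $y\ell^{-5/|\omega|}$, which never increases. Let $W'\le2ky^\omega$ be the total weight of the large clusters. Then $V$ increases at rate at most $ky^\omega W'/n$, and $X$ decreases at rate at least $X\ell^5y^\omega W'/n$. So $X(1+\ell^5/k)^V$ is a supermartingale, and
\[ \PP(X\ge1\text{ and }V\ge m\text{ at time }T_m)\le n(1+\ell/25)^{-\ell^2}. \]
By a union bound and monotonicity, with probability tending to $1$ the smallest cluster at $T_m$ has size at least $\ell^{-C}n/m$ for every $m$. Jensen's inequality gives $W-w_i\ge(m-1)(n/(m-1))^\omega$, so there are only $\ell^{O(1)}$ internal edges in total.

In both cases the number of internal edges is $o(\Delta)$ in probability. Thus Theorem~3 holds whether or not they are counted.

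\section{Concluding Comments}

The step function found in \cite{FN} persists for all $p\ge1/2$, but it hides three different mechanisms. For $p\ge1$ a cluster of linear size first appears when a bounded number of clusters remain. For $1/2<p<1$ it appears when about $n^{2-2p}$ remain, and it still grows by macroscopic jumps. For $p=1/2$ it appears when about $n/\log^2n$ remain, and it grows without such jumps.

We have determined $\Delta$ only up to constant factors; the exact constant $8\pi$ refers to the continuous clock. We have not treated $p<1/2$, where gelation occurs in bounded time \cite{Jeo,Rez}.

\paragraph*{Acknowledgment}
Several ideas come from earlier work. The doubling estimate \eqref{double} adapts the gelation arguments of \cite{Jeo,Rez}. The transform $1-e^{-qx}$ is a standard tool for coagulation \cite{MP}. Kernels of homogeneity one were studied formally in \cite{vDE}, and the Burgers picture is taken from \cite{HNV}, which proves it for the lattice equation of the diagonal kernel. Our use of the single entropy $u^3$ together with the potential $U$ is inspired by compensated compactness and by \cite{DOW}. The proof of \eqref{tail} is an iteration in the style of De Giorgi.

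\begin{thebibliography}{99}
\bibitem{ADS} D. Achlioptas, R. M. D'Souza and J. Spencer. Explosive percolation in random networks. \emph{Science} 323 (2009), 1453--1455.
\bibitem{Ald} D. J. Aldous. Deterministic and stochastic models for coalescence (aggregation and coagulation): a review of the mean-field theory for probabilists. \emph{Bernoulli} 5 (1999), 3--48.
\bibitem{CKK} Y. S. Cho, B. Kahng and D. Kim. Cluster aggregation model for discontinuous percolation transition. \emph{Phys. Rev. E} 81 (2010), 030103.
\bibitem{DOW} C. De Lellis, F. Otto and M. Westdickenberg. Minimal entropy conditions for Burgers equation. \emph{Quart. Appl. Math.} 62 (2004), 687--700.
\bibitem{vDE} P. G. J. van Dongen and M. H. Ernst. Scaling solutions of Smoluchowski's coagulation equation. \emph{J. Stat. Phys.} 50 (1988), 295--329.
\bibitem{FN} E. J. Friedman and J. Nishimura. Explosive percolation in social and physical networks. arXiv:1001.4772.
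\bibitem{HNV} M. Herrmann, B. Niethammer and J. J. L. Vel\'azquez. Instabilities and oscillations in coagulation equations with kernels of homogeneity one. arXiv:1606.09405.
\bibitem{Jeo} I. Jeon. Existence of gelling solutions for coagulation-fragmentation equations. \emph{Comm. Math. Phys.} 194 (1998), 541--567.
\bibitem{MC} S. S. Manna and A. Chatterjee. A new route to explosive percolation. arXiv:0911.4674.
\bibitem{MP} G. Menon and R. L. Pego. Approach to self-similarity in Smoluchowski's coagulation equations. \emph{Comm. Pure Appl. Math.} 57 (2004), 1197--1232.
\bibitem{Nor} J. R. Norris. Smoluchowski's coagulation equation: uniqueness, nonuniqueness and a hydrodynamic limit for the stochastic coalescent. \emph{Ann. Appl. Probab.} 9 (1999), 78--109.
\bibitem{Rez} F. Rezakhanlou. Gelation for Marcus--Lushnikov process. \emph{Ann. Probab.} 41 (2013), 1806--1830.
\bibitem{RW} O. Riordan and L. Warnke. Achlioptas process phase transitions are continuous. \emph{Ann. Appl. Probab.} 22 (2012), 1450--1464.
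\end{thebibliography}

\end{document}
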